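\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{S}^2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cyl}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\stab}{\operatorname{Stab}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
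\newtheorem{example}[theorem]{Example}

\title[Lind's conjecture for two commuting automorphisms]{Lind's conjecture for the zeta function of two commuting group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lind conjectured that the zeta function of a $\Z^2$-action is meromorphic in a disc determined by the growth of periodic points, and that the edge of this disc is a natural boundary. We study the conjecture for Noetherian actions by automorphisms of arbitrary compact abelian groups, with finitely many points of each period and with no assumption of expansiveness. The disc of meromorphy is shown to be the predicted one in every case. The natural boundary is established for all such actions outside one explicit family, each member of which has a factor similar to the $\times2,\times3$ system. In particular, the full conjecture holds for all such actions of completely positive entropy and for all those of zero entropy. For non-expansive actions of completely positive entropy, zeros and poles accumulate at every point of the boundary.
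\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an action of $\Z^d$. For a subgroup $\Lambda\subset\Z^d$ of finite index $[\Lambda]$, let $\F(\Lambda)$ count the points fixed by all of $\Lambda$, and let $\|\Lambda\|$ be the length of a shortest non-zero vector of $\Lambda$. Lind~\cite{Lind} attached to $\alpha$ the zeta function
\[
\zeta_\alpha(z)=\exp\sum_{\Lambda}\frac{\F(\Lambda)}{[\Lambda]}z^{[\Lambda]}.
\]
His Conjecture~7.1 predicts that, when $d\ge2$, this function is meromorphic for $|z|<e^{-\mathsf{p}}$ and has the circle $|z|=e^{-\mathsf{p}}$ as a natural boundary, where
\begin{equation}\label{growth}
\mathsf{p}=\limsup_{\|\Lambda\|\to\infty}\frac{1}{[\Lambda]}\log\F(\Lambda).
\end{equation}

We consider the conjecture for pairs of commuting group automorphisms. \emph{Throughout the paper, $\alpha$ is a $\Z^2$-action by automorphisms of a compact abelian group $X$, the dual module $M=\widehat X$ is Noetherian over $R=\Z[u_1^{\pm1},u_2^{\pm1}]$, and every $\F(\Lambda)$ is finite.} All expansive actions have these properties, as do many non-expansive ones. By~\cite[Th.~21.1]{Schmidt}, the number~$\mathsf{p}$ is then the topological entropy $\h$. We write $\D=\{z:|z|<e^{-\h}\}$.

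The conjecture was proved by Miles~\cite{Miles} for mixing actions on connected groups of finite dimension, where the entropy is zero. Miles and Ward~\cite{MW} proved it for mixing entropy rank one actions on zero-dimensional groups, and for mixing Noetherian $\Z^2$-actions on such groups. The general algebraic case is recorded as open in~\cite{Miles2}. In the cases just listed $\D$ is the disc of convergence, the numbers $e^{-\h[\Lambda]}\F(\Lambda)$ are integers up to a constant factor, and the P\'olya--Carlson theorem applies. For a connected group of positive entropy all of this typically fails. Without expansiveness it is not even known whether~\eqref{growth} is a limit (see~\cite{LSV} and~\cite{Dim}).

Our first result determines the disc of meromorphy in all cases.

\begin{theorem}\label{thmA}
The function $\zeta_\alpha$ extends meromorphically to $\D$. It has no meromorphic continuation across the point $e^{-\h}$.
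\end{theorem}

Call an algebraic factor of $\alpha$ \emph{solenoidal} if it is a mixing action on a non-trivial connected group of finite dimension. The invertible extension of the $\times2,\times3$ system is the standard example. Such factors have zero entropy.

\begin{theorem}\label{thmB}
If $\alpha$ has no solenoidal factor, then $\partial\D$ is a natural boundary for $\zeta_\alpha$. In particular, Lind's conjecture holds whenever $\alpha$ has completely positive entropy, and for every principal action $M=R/(f)$ with finite periodic point counts.
\end{theorem}

Most actions with a solenoidal factor are covered as well. To say which, let $f\in R$ be the product of the generators $\pi$ of the height one primes in the support of $M$, each raised to the length of the localization $M_{(\pi)}$. Then $\h$ is the Mahler measure $\m(f)$, the mean of $\log|f|$ over the torus $\TT=\{|u_1|=|u_2|=1\}$, by~\cite{LSW}. For non-zero $\bv\in\Z^2$ let $\m_\bv(f)$ be the mean of $\log|f|$ over the subgroup $\{u\in\TT:u^\bv=1\}$. Let $\mathcal{A}$ be the set of associated primes of $M$ of coheight one. A prime $\fp\in\mathcal{A}$ is \emph{mixing} if it contains no $u^\bv-1$ with $\bv\ne0$.

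\begin{theorem}\label{thmC}
The circle $\partial\D$ is a natural boundary for $\zeta_\alpha$, except possibly when all three of the following hold.
\begin{enumerate}
\item The polynomial $f$ has no zero on $\TT$, and has at least two terms.
\item The set $\mathcal{A}$ is not empty, and every $\fp\in\mathcal{A}$ is mixing and has $\fp\cap\Z=0$.
\item We have $\m_\bv(f)\le\m(f)$ for all but finitely many $\bv$.
\end{enumerate}
\end{theorem}

A prime as in (2) gives a submodule $R/\fp\subset M$, dual to a solenoidal factor, so Theorem~\ref{thmB} follows from Theorem~\ref{thmC}. Condition (1) fails if $X$ has finite dimension, and it fails if $\h=0$ by~\cite[Th.~19.5]{Schmidt}. So the conjecture holds in these cases too, with no mixing hypothesis. We do not settle the natural boundary for the actions satisfying (1)--(3); see Example~\ref{open}.

The proof sorts the subgroups $\Lambda$ according to a short vector $\bv\in\Lambda$. Each $\bv$ contributes a rational factor to $\zeta_\alpha$, and this has poles in $\D$ if $\m_\bv(f)>\m(f)$. Related products of rational functions were found for shifts of finite type by Ban, Hu, Lin and Lin~\cite{BHLL}, and examples with accumulating poles appear in~\cite{Lind} and~\cite{MW}. When $f$ vanishes somewhere on $\TT$ there are two problems. One is to find enough $\bv$ with $\m_\bv(f)>\m(f)$, and we show that for every $\ell$ there is one in $\ell\Z^2$. The other is that each factor may have a very large number of zeros in $\D$, which could cancel the poles of other factors. We rule this out by ramification. For a prime $\ell$, the poles that we construct differ by $\ell$-th roots of unity, while the competing zeros lie in a field too little ramified at $\ell$ to contain such roots. When the poles do not accumulate everywhere, we show instead that the Taylor coefficients are too irregular to allow continuation.

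Section~\ref{s2} gives formulae and estimates for periodic points, and proves meromorphy. Section~\ref{s3} compares $\m_\bv(f)$ with $\m(f)$. Section~\ref{s4} contains the ramification argument, and Section~\ref{s5} completes the proofs.

\section{Periodic points}\label{s2}

The letters $c,C$ denote positive constants, depending on $\alpha$, which may change from line to line. There are $\sigma(n)=\sum_{k\mid n}k$ subgroups of index $n$ in $\Z^2$, and $\|\Lambda\|\le2\sqrt{[\Lambda]}$ by Minkowski's theorem. Let $\fb_\Lambda=(u^\bn-1:\bn\in\Lambda)$, so that $\F(\Lambda)=|M/\fb_\Lambda M|$. As this is always finite, no \emph{torsion point} (pair of roots of unity) is a common zero of the annihilator of $M$. In particular $M$ is a torsion module, and $f$ vanishes at no torsion point. Put
\[
\F_f(\Lambda)=\prod_{\omega\in\TT,\ \omega^\bn=1\ (\bn\in\Lambda)}|f(\omega)|,\qquad\psi(\Lambda)=\F(\Lambda)/\F_f(\Lambda).
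\]

For a Noetherian module $L$ with support inside that of $M$, the groups $H_i(L)=\operatorname{Tor}_i^R(L,R/\fb_\Lambda)$ are finite. They are the Koszul homology groups of $u^\bv-1,u^\bw-1$, where $\bv,\bw$ is any basis of $\Lambda$. The Euler characteristic $\chi_\Lambda(L)=|H_0||H_2|/|H_1|$ is multiplicative in short exact sequences. Writing $\chi(x;L)=|L/xL|/|\ker(x|L)|$, we have
\begin{equation}\label{koszul}
\chi_\Lambda(L)=\frac{\chi(u^\bw-1;\,L/(u^\bv-1)L)}{\chi(u^\bw-1;\,\ker(u^\bv-1|L))}.
\end{equation}
If $L=R/\fp$ has dimension at most one, then~\eqref{koszul} gives $\chi_\Lambda(L)=1$: either the two modules on the right are equal, or both are finite. If $L=R/(\pi)$, then $\chi_\Lambda(L)=\F_\pi(\Lambda)$, since $\pi$ acts injectively on the group ring $R/\fb_\Lambda$. A prime filtration now shows that
\begin{equation}\label{euler}
\chi_\Lambda(M)=\F_f(\Lambda).
\end{equation}

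For $\fp\in\mathcal{A}$ let $\OO$ be the integral closure of $R/\fp$. It contains $R/\fp$ with finite index, and is the ring of $S$-integers of a global field $\K$ for a finite set of places $S$. We have $|\OO/x\OO|=\prod_{\nu\in S}|x|_\nu$ for non-zero $x\in\OO$. Put $\gamma_\fp(\Lambda)=\log|\OO/\fb_\Lambda\OO|$. If $\fp$ is mixing, then
\begin{equation}\label{trivial}
\gamma_\fp(\Lambda)\le\log|\OO/(u^\bv-1)\OO|\le C|\bv|\qquad(0\ne\bv\in\Lambda).
\end{equation}
If $\fp$ is not mixing, then the $\bv$ with $u^\bv-1\in\fp$ lie on one line, since otherwise $R/\fp$ would be finite.

The next lemma extends the product decomposition in~\cite[Sec.~5]{MW} to arbitrary groups.

\begin{lemma}\label{psi}
The number $\psi(\Lambda)$ is a positive integer, and
\[
\max_{\fp\in\mathcal{A}}\gamma_\fp(\Lambda)-C\le\log\psi(\Lambda)\le C+C\sum_{\fp\in\mathcal{A}}\gamma_\fp(\Lambda).
\]
\end{lemma}

\begin{proof}
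Let $M_1$ be the largest submodule of $M$ of dimension at most one, and put $M'=M/M_1$ and $A=R/\fb_\Lambda$. All associated primes of $M'$ have height one. By the Auslander--Buchsbaum formula, $M'$ has a projective resolution $0\to P_2\to P_1\to P_0$, and $E=\operatorname{Ext}^2_R(M',R)$ is supported at maximal ideals, hence finite.

The complex $P_\bullet\otimes A$ consists of finitely generated free abelian groups and has finite homology. So $H_2(M')=0$, and $H_1(M')$ is the torsion subgroup of the cokernel of $P_2\otimes A\to P_1\otimes A$. It has the same order as the cokernel of the $\Z$-dual map. That cokernel is $E\otimes A$, because $\operatorname{Hom}_\Z(A,\Z)\cong A$. Thus $|H_1(M')|\le|E|$. Also $|M'\otimes A|=\F_f(\Lambda)|H_1(M')|$, by~\eqref{euler} for $M'$. The exact sequence
\[
H_1(M')\xrightarrow{\ \partial\ }M_1\otimes A\to M\otimes A\to M'\otimes A\to0
\]
gives $\psi(\Lambda)=|\ker\partial|\,|M_1/\fb_\Lambda M_1|$.

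Passing to a submodule of finite index changes $|L/\fb_\Lambda L|$ by a bounded factor. The upper bound follows from a prime filtration of $M_1$, whose infinite factors are of the form $R/\fp$ with $\fp\in\mathcal{A}$. The lower bound holds because $M_1$ maps onto a non-zero ideal of each such $R/\fp$.
\end{proof}

We now group the subgroups into families. Write a non-zero vector as $\bv=a\be$, with $a\ge1$ and $\be$ primitive, and fix for each $\be$ a vector $\be'$ with $\det(\be,\be')=1$. We identify $\bv$ with $-\bv$. The \emph{cylinder} $\cyl(\bv)$ consists of the $\Lambda$ with $\Lambda\cap\Q\bv=\Z\bv$. These are the subgroups
\[
\Lambda=\langle\bv,\bw\rangle,\qquad\bw=b\be+k\be',\qquad0\le b<a,\quad k\ge1,
\]
and $[\Lambda]=ak$. Let $N_\bv$ be the largest finite submodule of $M/(u^\bv-1)M$, and let $K_\bv=\ker(u^\bv-1|M)$.

\begin{lemma}\label{formula}
There are a positive integer $A_\bv$ and a finite list of points $p_j\in(\C^\times)^2$, stable under complex conjugation and satisfying $p_j^\bv=1$, such that for $\Lambda\in\cyl(\bv)$
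\[
\F(\Lambda)=|\{x\in N_\bv:u^\bw x=x\}|\cdot\Phi_\bv(\Lambda),\qquad\Phi_\bv(\Lambda)=A_\bv^k\prod_j|p_j^\bw-1|.
\]
The $p_j$ are the zeros of $f$ on $\{u^\bv=1\}$, with multiplicity, together with copies of the complex zeros of those $\fp\in\mathcal{A}$ that contain $u^\bv-1$. Put $\lambda_j=p_j^{\be'}$ and
\[
\h_\bv=\frac1a\Bigl(\log A_\bv+\sum_j\log^+|\lambda_j|\Bigr).
\]
If no $\fp\in\mathcal{A}$ contains $u^\bv-1$, then $\Phi_\bv=\F_f$ and $\h_\bv=\m_\bv(f)$. Otherwise $\h_\bv\ge\m_\bv(f)+c/a$.
\end{lemma}

\begin{proof}
The kernel of $u^\bw-1$ on $M/(u^\bv-1)M$ is finite, so it lies in $N_\bv$. By~\eqref{koszul} and~\eqref{euler}, the formula holds with $\Phi_\bv(\Lambda)=\F_f(\Lambda)\chi(u^\bw-1;K_\bv)$.

Use the coordinates $x=u^\be$ and $y=u^{\be'}$. For $\omega^a=1$ the Laurent polynomial $f(\omega,y)$ is not zero. Let $A(\omega)$ be its leading coefficient and let $\lambda$ run over its non-zero roots. Then
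\[
\prod_{y^k=\omega^{-b}}|f(\omega,y)|=|A(\omega)|^k\prod_\lambda|\omega^b\lambda^k-1|.
\]
So $\F_f$ has the required shape, and by Jensen's formula it contributes $\m_\bv(f)$ to $\h_\bv$.

The module $K_\bv$ has dimension at most one. The infinite factors in a prime filtration are the $R/\fp$ with $u^\bv-1\in\fp\in\mathcal{A}$, and each of these occurs. In positive characteristic $R/\fp=\mathbb{F}_q[y^{\pm1}]$, which contributes $q^k$ to $\Phi_\bv$. In characteristic zero it contributes $\prod_{\nu\in S}|u^\bw-1|_\nu$. Here the finite places give $\prod\max(1,|y|_\nu)^k$, and the infinite places give the complex zeros of $\fp$. The contribution to $a\h_\bv$ is $\log q$ in the first case and $[\K:\Q]$ times the height of $y$ in the second. It is positive, since $y$ is not a root of unity.
\end{proof}

Let $G(z)=z\zeta_\alpha'(z)/\zeta_\alpha(z)=\sum_\Lambda\F(\Lambda)z^{[\Lambda]}$. For each orbit $Y$ of $\Z^2$ in the finite set $N_\bv$ put
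\[
G_{\bv,Y}(z)=|Y|\sum_{\Lambda\in\cyl(\bv),\ \Lambda\subset\stab Y}\Phi_\bv(\Lambda)z^{[\Lambda]},\qquad G_\bv=\sum_YG_{\bv,Y}.
\]
Then $G_\bv$ is the part of $G$ that comes from $\cyl(\bv)$. The series $G_{\bv,Y}$ has non-negative coefficients, and each exponent occurring in it is divisible by $a$ and by $|Y|$.

\begin{lemma}\label{rational}
The series $G_{\bv,Y}$ has radius of convergence $e^{-\h_\bv}$. It is $z\frac{d}{dz}\log$ of a finite product of terms $(1-\beta z^a)^{\pm1}$, where each $\beta$ has the form
\begin{equation}\label{beta}
\beta=\pm\eta A_\bv\prod_{j\in J}\lambda_j,\qquad\eta^{|Y|}=1,
\end{equation}
for some set of indices $J$.
\end{lemma}

\begin{proof}
Clearly $\Phi_\bv(\Lambda)\ll_\bv e^{\h_\bv[\Lambda]}$. For $b=0$ and $k\to\infty$ through multiples of $|Y|$, the ratio of the two sides is $\prod_{|\lambda_j|=1}|\lambda_j^k-1|+o(1)$. This product is almost periodic and non-zero, so it does not tend to zero. This gives the radius.

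The number $\prod_j(p_j^\bw-1)$ is real. Up to a fixed sign, its sign is the product of the signs of $p_j^\bw$ over the real $p_j$ with $|\lambda_j|>1$, and this is a character of $\Z^2/\Z\bv$. The function equal to $|Y|$ on $\stab Y$ and to $0$ elsewhere is the sum of the characters of $\Z^2/\stab Y$. On expanding, $G_{\bv,Y}$ becomes a finite sum of series $\pm\sum_{b,k}\Theta(\bw)z^{ak}$. Each $\Theta:\Z^2/\Z\bv\to\C^\times$ is a homomorphism, and $\beta=\Theta(\be')$ has the form~\eqref{beta}. Such a series is zero if $\Theta(\be)\ne1$, and is $\pm a\beta z^a/(1-\beta z^a)$ otherwise.
\end{proof}

\begin{proposition}\label{mero}
For every $\varepsilon>0$ and all large $T$, the difference $G-\sum_{|\bv|\le T}G_\bv$ is holomorphic for $|z|<e^{-\h-\varepsilon}$, and $\h_\bv\le\h+\varepsilon$ whenever $|\bv|>T$. Consequently $\zeta_\alpha$ is meromorphic in $\D$.
\end{proposition}

\begin{proof}
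Since $\mathsf{p}=\h$, for large $T$ we have $\F(\Lambda)\le e^{(\h+\varepsilon)[\Lambda]}$ whenever $\|\Lambda\|>T$. The subgroups with $\|\Lambda\|\le T$ make up the cylinders with $|\bv|\le T$, and two distinct cylinders have finite intersection. Also $\|\Lambda\|=|\bv|$ for all but finitely many $\Lambda\in\cyl(\bv)$. This proves the first sentence. By Lemma~\ref{rational}, in the disc $|z|<e^{-\h-\varepsilon}$ the function $\zeta_\alpha$ is a rational function times the exponential of a holomorphic one.
\end{proof}

The last result of this section says that $\gamma_\fp$ is seldom as large as~\eqref{trivial} permits. In characteristic zero this is a theorem of Corvaja and Zannier, which was applied to zeta functions in~\cite{Miles}. Their theorem is false in positive characteristic. There we use a determinant modelled on their argument, followed by a Frobenius descent of the kind used by Voloch~\cite{Voloch}.

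\begin{proposition}\label{gcd}
Let $\fp\in\mathcal{A}$ be mixing and let $\delta>0$. There are $O_\delta(N^{1/4})$ integers $n$ with $|n-N|\le\sqrt N$ for which some $\Lambda$ of index $n$ has $\gamma_\fp(\Lambda)\ge\delta\sqrt N$.
\end{proposition}

\begin{proof}
Constants may depend on $\delta$. Choose one $\Lambda$ for each such $n$. By~\eqref{trivial} we have $\|\Lambda\|\ge c\sqrt N$, so $\Lambda$ has a basis $\bv,\bw$ with $|\bv|,|\bw|\le C\sqrt N$. The $S$-units $u^\bv,u^\bw$ are multiplicatively independent and have logarithmic height $O(\sqrt N)$.

Suppose $\K$ is a number field. By~\cite{CZ}, for each $\varepsilon>0$, all but finitely many multiplicatively independent pairs of $S$-units $x,y$ have $\log|\OO/(x-1,y-1)|$ at most $\varepsilon$ times the larger of their heights. So there are no such $n$ when $N$ is large. From now on $\K$ has characteristic $p>0$.

\emph{An auxiliary curve.} Let $k$ be a large constant, and divide the pairs $(\bv,\bw)$ among $O(1)$ boxes of side $k^{-2}\sqrt N$. Take $k^2-1$ of our subgroups from one box. Let $\Delta$ be the determinant whose rows are the corresponding vectors $(u^{i\bv+j\bw})_{0\le i,j<k}$, together with $(1,\dots,1)$. Subtracting the last row from the others shows that $\Delta$ lies in the product of the ideals $\fb_\Lambda\OO$. So either $\Delta=0$, or
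\[
\sum_{\nu\in S}\log|\Delta|_\nu\ge(k^2-1)\delta\sqrt N.
\]
Each term in the expansion of $\Delta$ is $\pm u^{\bn_0+\bn}$, where $\bn_0$ is fixed, $|\bn|\le Ck\sqrt N$, and $C$ does not depend on $k$. By the product formula and the ultrametric inequality, the sum above is at most $Ck\sqrt N$. For $k$ large enough, $\Delta$ is therefore always zero. Hence there is a non-zero $P\in\K[x,y]$, of degree less than $k$ in each variable, with $P(u^\bv,u^\bw)=0$ for all our pairs in the box. Treating its factors one at a time, we may assume that $P$ is irreducible.

\emph{Collinear support.} Suppose that $P$ is a monomial times a Laurent polynomial in $x^iy^j$, where $(i,j)\ne0$. Then the non-zero vector $\bn=i\bv+j\bw\in\Lambda$ takes $O(1)$ values, each of length $O(\sqrt N)$. Let $\Lambda_1,\dots,\Lambda_s$ be among our subgroups and contain the same $\bn$. The index of $\Lambda_\mu+\Lambda_{\mu'}$ divides $[\Lambda_\mu]-[\Lambda_{\mu'}]$, so $\gamma_\fp(\Lambda_\mu+\Lambda_{\mu'})\le CN^{1/4}$ for $\mu\ne\mu'$. All the ideals $\fb_{\Lambda_\mu}\OO$ divide $u^\bn-1$. By unique factorization of ideals,
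\[
s\delta\sqrt N-Cs^2N^{1/4}\le C\sqrt N.
\]
This fails for a suitable constant $s$ once $N$ is large. So $P$ accounts for $O(1)$ subgroups.

\emph{Non-collinear support.} Let $\mathcal{N}(B)$ be the largest possible number of solutions $(\bv,\bw)\in[-B,B]^4$ of $P(u^\bv,u^\bw)=0$, as $P$ ranges over the irreducible polynomials of degree less than $k$ in each variable with support not contained in a line. It suffices to show that $\mathcal{N}(B)=O(B^{1/2})$.

Let $q$ be a power of $p$. In the residue class of $(\bv_0,\bw_0)\in[0,q)^4$ modulo $q$, the solutions give zeros in $\K^q\times\K^q$ of $P_0(x,y)=P(u^{\bv_0}x,u^{\bw_0}y)$. Call the class \emph{good} if $P_0$ is proportional to a polynomial over $\K^q$. If it is not good, expand $P_0$ in a basis of $\K$ over $\K^q$. A non-zero component vanishes at the same points of $\K^q\times\K^q$ and is coprime to $P_0$. So the class contains at most $4k^2$ solutions, by B\'ezout's theorem. If it is good, taking $q$-th roots gives an equation of the original type, and the class contains at most $\mathcal{N}(B/q+1)$ solutions.

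The valuations at $S$ embed $\{u^\bn\}\cong\Z^2$ in $\Z^S$. So there is an integer $\Delta_0\ge1$, independent of $q$, such that $u^\bn\in\K^q$ implies $\Delta_0\bn\in q\Z^2$. If two good classes differ by $(\bv_1,\bw_1)$, then $u^{i\bv_1+j\bw_1}\in\K^q$ for each difference $(i,j)$ of points in the support of $P$. Two such differences are independent, so there are at most $C_1=(2k^2\Delta_0)^4$ good classes. Hence
\[
\mathcal{N}(B)\le4k^2q^4+C_1\mathcal{N}(B/q+1).
\]
Fixing $q>C_1^2$ and iterating gives $\mathcal{N}(B)=O(B^{1/2})$.
\end{proof}

\section{The Mahler measure of a cylinder}\label{s3}

A \emph{binomial} will mean a Laurent polynomial $u^\be-\gamma$ with $\be$ primitive and $\gamma\in\C^\times$. It is \emph{unitary} if $|\gamma|=1$. Up to units, the binomials are the irreducible complex Laurent polynomials whose support lies on a line. The first lemma uses the method by which Boyd~\cite{Boyd} and Condon~\cite{Condon} studied the differences $\m(P(x,x^n))-\m(P)$.

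\begin{lemma}\label{decay}
Let $P\ne0$ be a complex Laurent polynomial with no unitary binomial factor, and let $g=\log|P|$ on $\TT$. For some $\delta\in(0,1)$ we have $\hat g(\bv)=O(|\bv|^{-1-\delta})$, and
\[
\m_\bv(P)-\m(P)=\sum_{k\ne0}\hat g(k\bv)=O(|\bv|^{-1-\delta}).
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is irreducible and that $v_2\ge|v_1|$. Let $\lambda_j(t)$ be the non-zero roots of $P(e^{2\pi it},y)$. Put $\lambda^*=\bar\lambda$ if $|\lambda|\le1$, and $\lambda^*=1/\lambda$ otherwise. Integrating first in $y$ gives
\[
\hat g(\bv)=-\frac1{2v_2}\int_0^1\sum_j\lambda_j^*(t)^{v_2}e^{-2\pi iv_1t}\,dt.
\]
The roots have convergent Puiseux expansions on either side of every $t$. So $[0,1]$ splits into finitely many intervals, inside each of which $\lambda_j$ is analytic and $|\lambda_j|$ is either never $1$ or always $1$. Write $r(t)$ for the distance to the ends of such an interval.

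In the first case $1-|\lambda_j^*|\ge c\,r^A$ for some $A\ge1$, and the integral is $O(v_2^{-1/A})$. In the second case write $\lambda_j^*=e^{i\phi(t)}$. If $\phi$ were linear, then the algebraic function $\lambda_j$ would be a rational power of $e^{2\pi it}$ times a constant of modulus one, and $P$ would be a unitary binomial. So after further subdivision $|\phi''|\ge c\,r^A$. By van der Corput's second derivative estimate the integral is $O(\eta+(v_2\eta^A)^{-1/2})$ for every $\eta>0$, uniformly in $v_1$. Taking $\eta=v_2^{-1/(A+2)}$ proves the first claim.

The mean of $g$ over $\{u^\bv=\xi\}$ is an average of Mahler measures of non-zero polynomials in one variable, so it is a continuous function of $\xi$ on the unit circle. Its Fourier coefficients $\hat g(k\bv)$ are summable. Evaluating at $\xi=1$ gives the second claim.
\end{proof}

Call a direction \emph{special} if it is the direction of a binomial factor of $f$, or of a vector $\bv$ for which $u^\bv-1$ lies in a prime of $\mathcal{A}$. There are finitely many special directions. For a unitary binomial $P=u^\be-\gamma$ we have $\m(P)=0$, and $\m_\bv(P)=0$ unless $\bv$ is parallel to $\be$. Therefore
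\begin{equation}\label{generic}
\h_\bv-\h=O(|\bv|^{-1-\delta})\quad\text{when the direction of $\bv$ is not special.}
\end{equation}

The next proof rescales the differences $\m_\bv(f)-\m(f)$ near a well-chosen vector, in the manner of P\'olya peaks and of right limits~\cite{BS}. The limit turns out to be almost periodic with mean zero.

\begin{proposition}\label{sign}
Suppose that $f$ vanishes somewhere on $\TT$ and has no unitary binomial factor. Then for each $\ell\ge1$ there is a non-zero $\bv\in\ell\Z^2$ with $\m_\bv(f)>\m(f)$.
\end{proposition}

\begin{proof}
Define $f_\ell\in R$ by $f_\ell(u_1^\ell,u_2^\ell)=\prod_\omega f(\omega u)$, where $\omega$ runs over pairs of $\ell$-th roots of unity. Its zeros are the $\ell$-th powers of the zeros of $f$. So it satisfies the same hypotheses and vanishes at no torsion point. Also $\m_\bv(f_\ell)-\m(f_\ell)=\ell^2(\m_{\ell\bv}(f)-\m(f))$. We may thus assume that $\ell=1$.

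Put $g=\log|f|$ and $d(\bv)=\m_\bv(f)-\m(f)$. As $g$ is real and even, Lemma~\ref{decay} and M\"obius inversion give
\begin{equation}\label{mobius}
d(\bv)=2\sum_{k\ge1}\hat g(k\bv),\qquad\hat g(\bv)=\frac12\sum_{k\ge1}\mu(k)d(k\bv).
\end{equation}
Since $g$ is not essentially bounded, $\hat g$ is not summable, and so $|\bv|^3d(\bv)$ is unbounded. Let $s=1+\delta/2$. For $T\ge1$ let $\bv_T$ maximize
\[
|d(\bv)|\min\{(|\bv|/T)^3,(|\bv|/T)^s\}.
\]
The maximum exists by Lemma~\ref{decay}. After multiplication by $T^3$ it tends to infinity with $T$, so $|\bv_T|\to\infty$. By maximality, $|d(\bv)|\le8|d(\bv_T)|(|\bv_T|/|\bv|)^s$ whenever $|\bv|\ge|\bv_T|/2$. By~\eqref{mobius} the same bound holds for $\hat g(\bv)$, with another constant. Pass to a sequence of $T$ along which $\bv_T/|\bv_T|$ converges to some $(\theta_1,\theta_2)$ and all the limits
\[
\varphi_k(\bw)=\lim\frac{\hat g(k\bv_T+\bw)}{|d(\bv_T)|}\qquad(k\ge1,\ \bw\in\Z^2)
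\]
exist. Then $|\varphi_k|\le Ck^{-s}$, and by dominated convergence
\[
\Delta(\bw):=\lim\frac{d(\bv_T+\bw)}{|d(\bv_T)|}=2\sum_{k\ge1}\varphi_k(k\bw),\qquad|\Delta(0)|=1.
\]

We claim that $\varphi_k$ is a finite linear combination of functions $\bw\mapsto p^{-\bw}$, where $p\in\TT$ and $f(p)=0$. Let $Q(u)=f(u)f(u^{-1})$, and let $P=\sum P_\bn u^\bn$ be the product of the distinct irreducible factors of $Q$ over $\C$. Write $D_j=u_j\,\partial/\partial u_j$. Let $V$ be one of the three vector fields
\[
PD_1,\qquad PD_2,\qquad(D_2P)D_1-(D_1P)D_2.
\]
Every irreducible factor $\pi$ of $P$ divides $V\pi$, so $VQ/Q$ is a Laurent polynomial. Approximating $g$ by $\frac12\log(Q+\varepsilon)$ shows that $Vg=VQ/2Q$ as distributions on $\TT$. Thus $\widehat{Vg}(\bv)=0$ for large $\bv$. Put $\bv=k\bv_T+\bw$ here, divide by $k|\bv_T||d(\bv_T)|$, and pass to the limit. The result is
\[
\sum_\bn P_\bn\varphi_k(\bw-\bn)=0,\qquad\sum_\bn(\theta_1n_2-\theta_2n_1)P_\bn\varphi_k(\bw-\bn)=0.
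\]
So the distribution with Fourier coefficients $\varphi_k$ is supported on the common zeros in $\TT$ of $P$ and $P'=\theta_1D_2P-\theta_2D_1P$.

If an irreducible $\pi$ divides both $P$ and $P'$, then it divides $\theta_1D_2\pi-\theta_2D_1\pi$. Comparing Newton polygons, the quotient is a constant. Hence the support of $\pi$ lies on a line, and $\pi$ is a binomial. It is not unitary, so it has no zero on $\TT$. The distribution therefore has finite support. Its Fourier coefficients are bounded, so it is a combination of point masses. This proves the claim.

No zero $p$ of $f$ is a torsion point, so each $\bw\mapsto\varphi_k(k\bw)$ is a trigonometric polynomial with mean zero. Hence $\Delta$ is a real, non-zero, uniformly almost periodic function with mean zero. It takes a positive value at some $\bw$, and then $d(\bv_T+\bw)>0$ for large $T$ in the sequence.
\end{proof}

\begin{corollary}\label{supply}
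Suppose that $f$ vanishes somewhere on $\TT$, or that some $\fp\in\mathcal{A}$ is not mixing. For infinitely many primes $\ell$ there is a $\bv\in\ell\Z^2$ with $\h_\bv>\h$. If $f$ has a unitary binomial factor, we may arrange that $\h_\bv\ge\h+c/\ell$.
\end{corollary}

\begin{proof}
Recall that $\h_\bv\ge\m_\bv(f)$. Suppose first that $f$ has unitary binomial factors, and let $u^\be-\gamma_1,\dots,u^\be-\gamma_r$ be those in one direction, listed with multiplicity. No $\gamma_i$ is a root of unity. By Lemma~\ref{decay},
\[
\m_{k\be}(f)-\m(f)=\frac1k\sum_i\log|\gamma_i^k-1|+O(k^{-1-\delta}).
\]
Choose $k_0$ so that the closed group generated by $(\gamma_i^{k_0})_i$ is connected. Each coordinate is a non-trivial character of this torus. So the non-constant function $\sum\log|x_i-1|$ has mean zero on it, and exceeds some $c>0$ on a non-empty open set. By Vinogradov's theorem, the prime multiples of an irrational number are equidistributed modulo one. With Weyl's criterion, this puts $(\gamma_i^{k_0\ell})_i$ in the open set for infinitely many primes $\ell$. Take $\bv=k_0\ell\be$.

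If $f$ vanishes somewhere on $\TT$ but has no unitary binomial factor, use Proposition~\ref{sign}. Finally, if $f$ has no zero on $\TT$, then $\log|f|$ is real analytic, so $\m_\bv(f)-\m(f)=O(e^{-c|\bv|})$. Choose $\bv_0\neq0$ with $u^{\bv_0}-1\in\fp\in\mathcal{A}$. Lemma~\ref{formula} gives $\h_{\ell\bv_0}>\h$ for all large $\ell$.
\end{proof}

\section{The zeta function for non-expansive or non-mixing actions}\label{s4}

The aim of this section is the following result.

\begin{theorem}\label{dense}
Suppose that $f$ vanishes somewhere on $\TT$, or that some $\fp\in\mathcal{A}$ is not mixing. Then every point of $\partial\D$ is a limit of zeros or poles of $\zeta_\alpha$ in $\D$.
\end{theorem}

For each prime $\ell$ fix an embedding $\overline\Q\subset\overline\Q_\ell$, and let $U_\ell$ be the maximal unramified extension of $\Q_\ell$. It contains the roots of unity of order prime to $\ell$, and it contains any given algebraic number once $\ell$ is large. Given $B$, for $\ell>B!+1$ all extensions of $U_\ell$ of degree at most $B$ are tame, and so they lie in the single field
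\[
\Omega_\ell=U_\ell(\ell^{1/B!}).
\]
This field contains no primitive $\ell$-th root of unity, since such a root has degree $\ell-1$ over $U_\ell$.

The point of the next lemma is that $B$ does not depend on $\be$. Its proof adapts Haj\'os's bound for the multiplicity of a root of a polynomial with few terms.

\begin{lemma}\label{ram}
Let $\pi\in R$ be non-constant, with no binomial factor over $\C$. There is a constant $B$ such that the following holds for all large primes $\ell$. If $\pi(p)=0$, and for some primitive $\be$ the number $\omega=p^\be$ is a root of unity of order prime to $\ell$, then $[U_\ell(p):U_\ell]\le B$.
\end{lemma}

\begin{proof}
Write $\pi=\sum c_\bn u^\bn$, with $B_0$ non-zero terms. In the coordinates $x=u^\be$, $y=u^{\be'}$, the exponent of $y$ in $u^\bn$ is $s(\bn)=\det(\be,\bn)$. The number $\lambda=p^{\be'}$ is a root of the non-zero Laurent polynomial $\pi(\omega,y)$ over $U_\ell$. For the finitely many $\be$ parallel to a difference of two points of the support, this polynomial has bounded degree.

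For all other $\be$ the function $s$ is injective on the support. So for large $\ell$ the non-zero coefficients of $\pi(\omega,y)$ are units, and $\lambda$ is a unit. The residue field of $U_\ell$ is algebraically closed. By Hensel's lemma, the degree of $\lambda$ is at most the multiplicity of its reduction as a root of the reduced polynomial. Suppose that this multiplicity is at least $B_0$. Applying powers of $y\,d/dy$, and using a bar for reduction, we get
\[
\sum_\bn\bar c_\bn\bar p^{\,\bn}s(\bn)^i=0\qquad(0\le i<B_0).
\]
Group the points of the support by the class of $s(\bn)$ modulo $\ell$. By Vandermonde's determinant, the sum of $\bar c_\bn\bar p^{\,\bn}$ over each group is zero. In particular some group contains two points. Let $\be_1$ be a primitive vector parallel to their difference; there are finitely many possibilities for it. For large $\ell$ the vector $\be$ is proportional to $\be_1$ modulo $\ell$, and the groups are exactly the intersections of the support with lines parallel to $\be_1$.

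Write $\pi=\sum_i\pi_i(u^{\be_1})u^{i\be_1'}$. We have shown that all the $\pi_i$ have a common non-zero root in characteristic $\ell$. They have no common root in $\C^\times$, since $\pi$ has no binomial factor. So they generate an ideal of $\Z[x^{\pm1}]$ containing a non-zero integer, and $\ell$ is bounded. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Let $\ell$ be a large prime given by Corollary~\ref{supply}. Call a pair $(\bv,Y)$, with $\bv=a\be$, \emph{marked} if $\ell$ divides $a|Y|$. Let $\h'$ be the largest value of $\h_\bv$ over marked pairs. It exists and exceeds $\h$, by Corollary~\ref{supply} and Proposition~\ref{mero}. A fixed pair is marked for only finitely many $\ell$, so $\h'\to\h$ as $\ell\to\infty$. Put $r=e^{-\h'}$.

Apply Proposition~\ref{mero} with $\varepsilon<\h'-\h$. The sum of $G_{\bv,Y}$ over the marked pairs with $|\bv|\le T$ is a rational function of $z^\ell$. It has non-negative coefficients and radius of convergence $r$. By Pringsheim's theorem it has a pole at $r$, and hence at $r\xi$ for every $\ell$-th root of unity $\xi$. We show that the unmarked pairs can cancel at most one of these poles.

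\emph{Claim.} For a suitable $B$ independent of $\ell$, if $(\bv,Y)$ is unmarked and $z_0$ is a pole of $G_{\bv,Y}$ with $|z_0|=r$, then $z_0^a\in\Omega_\ell$.

We have $\h_\bv\ge\h'$, and $z_0^{-a}=\beta$ is as in~\eqref{beta}. As the pair is unmarked, $\eta$ and all the $\omega_j=p_j^\be$ lie in $U_\ell$. So we need only consider $\prod_{j\in J}\lambda_j$.

Let $T_0$ be a large constant, independent of $\ell$, to be fixed below. If the direction of $\bv$ is special, or if $|\bv|\le T_0$, then $\be$ belongs to a fixed finite set. Each $\lambda_j$ then has bounded degree over $\Q(\omega_j)$, and lies in $\Omega_\ell$ for a suitable $B$.

For any other $\bv$, all the $p_j$ are zeros of $f$. An irreducible factor of $f$ in $R$ either has no binomial factor over $\C$ or is, up to a constant and a monomial, a product of binomials. By Lemma~\ref{ram}, the $\lambda_j$ coming from factors of the first kind lie in $\Omega_\ell$. Now let $u^{\be_0}-\gamma$ be a binomial factor, and write $\be_0=s\be+k\be'$, so that $0<|k|\le C|\be|$. For each $a$-th root of unity $\omega$, it contributes to the list of $\lambda_j$ the $|k|$ solutions of
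\begin{equation}\label{kummer}
\lambda^k=\gamma\omega^{-s}.
\end{equation}
Since $\ell$ is large, the right side is a unit of $U_\ell$. There are two cases.

If $f$ has a unitary binomial factor, then $c/\ell\le\h_\bv-\h\le C|\bv|^{-1-\delta}$, by Corollary~\ref{supply} and~\eqref{generic}. So $|k|<\ell$, and the solutions of~\eqref{kummer} lie in $U_\ell$.

If it does not, then $|\gamma|\ne1$, and every solution of~\eqref{kummer} has $\bigl|\log|\lambda|\bigr|\ge c_0/|\be|$ for a constant $c_0>0$. Suppose that $J$ omits such a solution with $|\lambda|>1$, or includes one with $|\lambda|<1$. Then
\[
\h<\h'=\frac1a\log|\beta|\le\h_\bv-\frac{c_0}{|\bv|}.
\]
This contradicts~\eqref{generic} when $T_0$ is large enough. So $J$ includes all or none of the solutions of~\eqref{kummer}. Their product is $\pm(\gamma\omega^{-s})^{\pm1}\in U_\ell$. The claim follows.

Suppose that $r\xi$ and $r\xi'$ are poles belonging to unmarked pairs with vectors $a\be$ and $a'\be_1$. By the claim, $(\xi/\xi')^{aa'}\in\Omega_\ell$. As $\ell\nmid aa'$, this forces $\xi=\xi'$. Hence $G$ has a pole at all but at most one of the $\ell$ points $r\xi$. These are zeros or poles of $\zeta_\alpha$. Letting $\ell\to\infty$ completes the proof.
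\end{proof}

\begin{example}
The polynomials
\[
1+2u_1+2u_2\qquad\text{and}\qquad1+2(u_1+u_1^{-1}+u_2+u_2^{-1})
\]
are congruent to $1$ modulo $2$, so they vanish at no torsion point. The first has two zeros on $\TT$, and the second vanishes on a curve in $\TT$. Theorem~\ref{dense} applies to both principal actions, and to their products with any other action satisfying our standing assumptions. For the second polynomial, the method of~\cite{LSV} for the limit in~\eqref{growth} is not available.
\end{example}

\section{The zeta function for the remaining actions}\label{s5}

We begin with two criteria for a natural boundary. They are variations on the gap theorems of Fabry and Agmon (see~\cite{BS}), and both say that an isolated large coefficient prevents continuation.

\begin{lemma}\label{peak1}
If $c\sigma(n)\le x_n\le C\sigma(n)$ for all large $n$, then $\sum x_nt^n$ has no analytic continuation across any arc of the unit circle.
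\end{lemma}

\begin{proof}
Suppose that it continues across an arc. The distribution $\sum x_ne^{in\theta}$ is then smooth on the arc. Multiply it by a smooth function $\phi$ supported in the arc, with $\hat\phi(0)=1$. The product is smooth, so, with $x_n=0$ for $n<0$,
\[
\sum_j\hat\phi(-j)x_{N+j}\to0\qquad(N\to\infty).
\]
Take $N=k!$, so that $\sigma(N)\ge cN\log\log N$. As $\sigma(n)=O(n\log\log n)$, we have $|x_{N+j}|\le C(1+|j|)^2\sigma(N)$ for all $j$. Fix $j\ne0$. Any prime up to $k$ that divides $N+j$ divides $j$, and $N+j$ has at most $k$ larger prime factors. So $\sigma(N+j)=O_j(N)$. Dominated convergence now gives $x_N/\sigma(N)\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{peak2}
Suppose that $\kappa=\limsup n^{-1/2}\log|x_n|$ is positive and finite, and that the set
\[
S_N=\{j:0<|j|\le\sqrt N,\ |x_{N+j}|>e^{\kappa\sqrt N/2}\}
\]
has $o(\sqrt N)$ elements. Then $\Xi(t)=\sum x_nt^n$ has no analytic continuation across any arc of the unit circle.
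\end{lemma}

\begin{proof}
Suppose otherwise. After a rotation, $\Xi$ is analytic near the closed sector $|\arg t|\le2\theta$, $|t|\le\rho$, for a small $\theta>0$ and some $\rho>1$ as close to $1$ as we wish. Let $m=\lfloor\sqrt N\rfloor$ and $\tau=\pi/m$. Define
\[
W(t)=\Bigl(\frac{2+t+t^{-1}}4\Bigr)^m=\sum_{|j|\le m}b_jt^{-j},\qquad
E(j)=\prod_{s\in S_N}\frac{e^{i\tau j}-e^{i\tau s}}{1-e^{i\tau s}}=\sum_{k=0}^{|S_N|}c_ke^{i\tau kj}.
\]
The $b_j$ are positive with sum $1$, and $b_0\ge1/(2m+1)$. We have $E(0)=1$, $E=0$ on $S_N$, and $\sum|c_k|\le\prod_{s\in S_N}m/|s|=e^{o(m)}$. Also $\tau|S_N|\le\theta$ for large $N$. By Cauchy's formula,
\[
\sum_jE(j)b_jx_{N+j}=\sum_k\frac{c_k}{2\pi i}\oint\Xi(t)W(e^{-i\tau k}t)\frac{dt}{t^{N+1}}.
\]
Let the contour follow $|t|=e^{-\kappa/(2\sqrt N)}$ outside the sector and $|t|=\rho$ inside it, with two radial segments joining these arcs.

On the outer arc the integrand is $O(\rho^{-N}C^m)$. On the rest of the contour $|W(e^{-i\tau k}t)|\le e^{-cm}$ and $|t|^{-N}\le e^{\kappa\sqrt N/2}$. There we also have $|\Xi(t)|\le e^{(\kappa/2+o(1))\sqrt N}$, by summing the series on the inner arc and by boundedness on the segments. So the right side is at most $e^{(\kappa-c+o(1))\sqrt N}$. The left side is $b_0x_N+O(e^{(\kappa/2+o(1))\sqrt N})$. Hence $|x_N|\le e^{(\kappa-c')\sqrt N}$ for some $c'>0$ and all large $N$, contrary to the definition of $\kappa$.
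\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmC}]
Meromorphy in $\D$ was shown in Proposition~\ref{mero}. By Theorem~\ref{dense}, we may assume that $f$ has no zero on $\TT$ and that every prime in $\mathcal{A}$ is mixing. Then $\h_\bv=\m_\bv(f)$ for all $\bv$, and for $\Lambda\in\cyl(\bv)$ the number $\psi(\Lambda)$ counts the points of $N_\bv$ fixed by $\Lambda$. We use the variable $t=e^\h z$, and put
\[
\varepsilon_\bv=\m_\bv(f)-\m(f),\qquad\PP=\{\bv:\varepsilon_\bv>0\},\qquad\rho(\Lambda)=e^{-\h[\Lambda]}\F_f(\Lambda).
\]

\emph{Step 1: the poles.} The Fourier coefficients of $g=\log|f|$ decay exponentially, so $\varepsilon_\bv=O(e^{-c|\bv|})$. If $\Lambda\in\cyl(\bv)$ has index $n$, then every vector of $\Lambda$ outside $\Z\bv$ has length at least $n/|\bv|$. So, for a constant $c_1>0$,
\begin{equation}\label{rho}
\log\rho(\Lambda)=n\sum_{0\ne\bn\in\Lambda}\hat g(\bn)=n\varepsilon_\bv+O(ne^{-c_1n/|\bv|}).
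\end{equation}
Choose $T_0$ so that $|\varepsilon_\bv|<c_1/(2|\bv|)$ for $|\bv|>T_0$.

For an orbit $Y\subset N_\bv$, let $k_0\Z$ be the set of $\be'$-coordinates of vectors in $\stab Y$, and let $q=q(\bv,Y)=ak_0$. This is a multiple of both $a$ and $|Y|$. Counting the admissible $b$ for each $k$ gives
\[
B_{\bv,Y}(t):=|Y|\sum_{\Lambda\in\cyl(\bv),\ \Lambda\subset\stab Y}t^{[\Lambda]}=\frac{qt^q}{1-t^q}.
\]
By~\eqref{rho}, if $|\bv|>T_0$ then $G_{\bv,Y}(e^{-\h}t)-B_{\bv,Y}(e^{\varepsilon_\bv}t)$ is holomorphic for $|t|<1$. So in $\D$ the pair $(\bv,Y)$ contributes to $\zeta_\alpha$ the poles of $(1-e^{q\varepsilon_\bv}t^q)^{-1}$, and no zeros. The vectors with $|\bv|\le T_0$ can cancel only finitely many of these poles. If $q(\bv,Y)$ is unbounded for $\bv\in\PP$, then poles accumulate at every point of $\partial\D$, and we are done.

We therefore assume that $q(\bv,Y)$ divides a fixed integer $Q$ for all $\bv\in\PP$. For such $\bv$ the subgroup $\langle\bv,Q\be'\rangle$ contains $Q\Z^2$ and fixes all of $N_\bv$. Hence
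\begin{equation}\label{bounded}
\psi(\Lambda)\le|N_\bv|\le\F(Q\Z^2)\qquad(\bv\in\PP,\ \Lambda\in\cyl(\bv)).
\end{equation}

\emph{Step 2: removing the poles.} Put $B_\bv=\sum_YB_{\bv,Y}$ and
\[
H(t)=\sum_{\bv\in\PP,\ |\bv|\le T_0}G_\bv(e^{-\h}t)+\sum_{\bv\in\PP,\ |\bv|>T_0}\bigl(B_\bv(e^{\varepsilon_\bv}t)-B_\bv(t)\bigr).
\]
By~\eqref{bounded} only finitely many different functions $B_\bv$ occur here. So the second sum converges locally uniformly near $0$ and off the rays $t^Q\in[0,\infty)$. Write
\[
\Xi(t)=G(e^{-\h}t)-H(t)=\sum_{n\ge1}x_nt^n.
\]
We claim that for large $n$
\begin{equation}\label{xn}
\frac12\sum_{[\Lambda]=n,\ \|\Lambda\|\ge n^{1/4}}\psi(\Lambda)-1\le x_n\le2\sum_{[\Lambda]=n}\psi(\Lambda)+1.
\end{equation}

Let $\Lambda$ have index $n$ and shortest vector $\bv$. If $\Lambda$ also lies in another cylinder $\cyl(\bv')$, then $|\bv'|\ge\sqrt n$. By~\eqref{bounded}, all such $\bv'\in\PP$ together change the contribution of $\Lambda$ to $x_n$ by $O(n^{-3})$. Apart from this, the contribution is $\psi(\Lambda)\rho'(\Lambda)$, where
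\[
\rho'(\Lambda)=\begin{cases}\rho(\Lambda)&\text{if }\bv\notin\PP,\\0&\text{if }\bv\in\PP\text{ and }|\bv|\le T_0,\\\rho(\Lambda)-e^{n\varepsilon_\bv}+1&\text{if }\bv\in\PP\text{ and }|\bv|>T_0.\end{cases}
\]
We have $n/|\bv|\ge\sqrt n/2$. So~\eqref{rho} and the choice of $T_0$ show that $0\le\rho'(\Lambda)\le1+o(1)$, and that $\rho'(\Lambda)=1+o(1)$ if $|\bv|\ge n^{1/4}$, uniformly in $\Lambda$. This proves~\eqref{xn}.

A cylinder $\cyl(\bv)$ has at most $|\bv|$ members of index $n$, so there are $O(n^{3/4})$ subgroups of index $n$ with $\|\Lambda\|<n^{1/4}$. With Lemma~\ref{psi} and~\eqref{trivial}, we conclude that for large $n$
\begin{equation}\label{range}
\sigma(n)/3\le x_n\le e^{C\sqrt n}.
\end{equation}

\emph{Step 3: the point $e^{-\h}$.} If $\PP$ is infinite, then the poles of $\zeta_\alpha$ at $t=e^{-\varepsilon_\bv}$ accumulate at $t=1$. If $\PP$ is finite, then $H$ is rational with simple poles, while $\Xi(t)\ge c(1-t)^{-2}$ as $t\to1^-$ by~\eqref{range}. So $G$ is not the logarithmic derivative of a function meromorphic near $t=1$. This completes the proof of Theorem~\ref{thmA}.

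\emph{Step 4: the natural boundary.} Suppose that $\zeta_\alpha$ continues meromorphically across an arc of $\partial\D$. Then $\Xi$ continues analytically across a smaller arc of the unit circle. We deduce conditions (1)--(3) of Theorem~\ref{thmC}.

If $\mathcal{A}$ is empty, then $\psi$ is bounded by Lemma~\ref{psi}. Now~\eqref{xn} and~\eqref{range} contradict Lemma~\ref{peak1}.

Suppose that some $\fp\in\mathcal{A}$ has characteristic $p>0$. Choose a maximal ideal $\mathfrak{m}\subset\OO$ and an integer $k\ge1$ with $u_1^k\equiv u_2^k\equiv1$ modulo $\mathfrak{m}$. For $\Lambda=p^jk\Z^2$ we have $\fb_\Lambda\OO\subset\mathfrak{m}^{p^j}$, so $\gamma_\fp(\Lambda)\ge c\sqrt{[\Lambda]}$. By Lemma~\ref{psi}, \eqref{xn} and~\eqref{range}, the number $\kappa$ in Lemma~\ref{peak2} is positive and finite. If $j\in S_N$ and $N$ is large, the same results give a subgroup $\Lambda$ of index $N+j$ and a prime $\fp'\in\mathcal{A}$ with $\gamma_{\fp'}(\Lambda)\ge c\sqrt N$. Proposition~\ref{gcd} shows that $|S_N|=O(N^{1/4})$, contradicting Lemma~\ref{peak2}. So (2) holds.

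Suppose that $f$ has just one term. Then $e^\h$ is an integer, $\rho=1$ and $H=0$, so $x_n=\sum_{[\Lambda]=n}\psi(\Lambda)$ is an integer. By the P\'olya--Carlson theorem, a series with integer coefficients and radius of convergence $1$ that continues across an arc is rational. Its poles are then roots of unity, by Fatou's lemma and Kronecker's theorem. So there is a polynomial $P\in\Q[x]$ with $x_n=P(n)$ for all large multiples $n$ of some fixed integer. Counting by orbits,
\[
e^{\h n}x_n=\sum_{[\Lambda]=n}\F(\Lambda)=\sum_O|O|\,\sigma(n/|O|),
\]
where $O$ runs over the orbits in $X$ whose size divides $n$. For a prime $p\nmid n$, this sum is unchanged modulo $p$ when $n$ is replaced by $np$. Hence $x_{np}\equiv x_n\pmod p$ for large $p$, by Fermat's theorem. For $n$ as above we get $x_n\equiv P(0)\pmod p$ for all large $p$, so $x_n=P(0)$. This contradicts~\eqref{range}, and (1) holds.

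Finally, take $\fp\in\mathcal{A}$, which has characteristic zero by (2). Given $\bv\in\PP$, choose $\Lambda=\langle\bv,\bw\rangle\in\cyl(\bv)$ with $u^\bw\equiv1$ modulo $(u^\bv-1)\OO$. By~\eqref{bounded} and Lemma~\ref{psi}, the order of $\OO/(u^\bv-1)\OO$ is bounded. So $u^\bv$ and $1-u^\bv$ are $S'$-units for one finite set of places $S'$. In a number field the equation $x+y=1$ has only finitely many solutions in $S'$-units, and $\bv\mapsto u^\bv$ is injective. So $\PP$ is finite, which is (3).
\end{proof}

\begin{example}[A case left open]\label{open}
Let $f=3-u_1-u_2$. The Fourier coefficients of $\log|f|$ at non-zero frequencies are negative or zero, so $\m_\bv(f)\le\m(f)$ for all $\bv$. Lind's conjecture holds for the product of the principal action of $f$ with Ledrappier's example, since condition (2) of Theorem~\ref{thmC} fails. If Ledrappier's example is replaced by the $\times2,\times3$ system, then (1)--(3) all hold. The zeta function is holomorphic in $|z|<1/3$ and is singular at $z=1/3$, but we cannot show that the whole circle is singular. The coefficients $x_n$ are no longer integers, and to isolate their peaks we would need upper bounds for $\gcd(2^{v_1}3^{v_2}-1,2^{w_1}3^{w_2}-1)$, for typical indices, that are far stronger than those of~\cite{CZ}.
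\end{example}

\end{document}
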